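\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\ga}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\gz}{\mathfrak{z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\newcommand{\pf}{\noindent{\it Proof:\ \ }}
\newcommand{\qed}{\hfill$\square$\medskip}
\numberwithin{equation}{section}

\title{Homogeneous locally conformally K\"ahler manifolds\\
with compact normalizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short, self-contained proof of the theorem of Alekseevsky, Cort\'es, Hasegawa and Kamishima that an invariant proper locally conformally K\"ahler structure on $G/H$ is Vaisman when $G$ is reductive and the normalizer of $H$ is compact. The theorem follows from one identity, which says that a sum of two squares is zero. No classification and no distinction of cases is needed.
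\end{abstract}

\tableofcontents

\section*{Introduction}

A Hermitian manifold is locally conformally K\"ahler (lcK) if its fundamental form satisfies
\[ d\omega=\lambda\wedge\omega \]
with a closed $1$-form $\lambda$, and it is Vaisman if $\lambda$ is moreover parallel, see Definition~\ref{lcKDef}. Alekseevsky, Cort\'es, Hasegawa and Kamishima \cite[Theorem 4.10]{ACHK} proved that a homogeneous proper lcK manifold $G/H$ is Vaisman provided that $G$ is connected and reductive, $H$ is connected and $N_G(H)$ is compact. For compact $G$ the result is due to Hasegawa and Kamishima \cite{HK} and to Gauduchon, Moroianu and Ornea \cite{GMO}; a partial result is in \cite{MO}.

The proofs in \cite{ACHK,GMO,HK} show by a rank argument that the Lie algebra of $N_G(H)/H$ is $\bR^2$ or $\mathfrak{u}(2)$, and then determine the lcK structures on $\mathfrak{u}(2)$ explicitly. Two later proofs concern compact manifolds only. That of Ornea and Verbitsky \cite{OV2} relies on an existence theorem for lcK potentials and on a characterization of Vaisman metrics among metrics with potential. That of Lauret \cite{L} goes through a structure theorem based on the Tits fibration and root systems. The proof below covers the non-compact case as well. It uses only Cartan's formula, the integrability of the complex structure and an invariant scalar product.

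The article is organized as follows. The first section contains a criterion for the Vaisman property, and the second collects two elementary facts about invariant vector fields. This material is known. We follow \cite{GMO}, the closest earlier work, and include the proofs. In the third section we prove the theorem (Theorem~\ref{mainThm}), assuming only that $N_G(H)/H$ is compact and allowing $H$ to be disconnected. The new step is Lemma~\ref{keyLemma}, which replaces both the rank argument and the analysis of $\mathfrak{u}(2)$. The vector $v$ in that lemma already occurs in \cite{ACHK,GMO}, and its relation \eqref{vEqu} to the Lee field is essentially in \cite{GMO}. The idea of differentiating twice along $JT$, for a holomorphic Killing field $T$, was suggested by the construction of lcK potentials in \cite{OV1,I}, although no result of those papers is used.

\section{Locally conformally K\"ahler manifolds and Vaisman manifolds}

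Let $(M,g,J)$ be a connected Hermitian manifold, with $g$ positive definite and $J$ integrable. Its fundamental form is $\omega=g(J\cdot,\cdot)$, so that $g=\omega(\cdot,J\cdot)$.

\begin{Def}\label{lcKDef}
The structure $(\omega,J)$ is {\sf lcK} if $d\omega=\lambda\wedge\omega$ for a closed $1$-form $\lambda$, the {\sf Lee form}. It is {\sf proper} if $d\omega\neq0$. The {\sf Lee field} $\xi$ is defined by $g(\xi,\cdot)=\lambda$. A proper lcK structure is {\sf Vaisman} if $\xi$ is parallel.
\end{Def}

\noindent
{\bf Remark:} The Lee field of \cite{ACHK} is $-\frac12\xi$. In the Vaisman case it is normalized there to unit length by a constant rescaling of $\omega$. These conventions play no role here.
\medskip

A vector field $X$ is {\sf holomorphic} if $\cL_XJ=0$. The vanishing of the Nijenhuis tensor reads $\cL_{JX}J=J\circ\cL_XJ$, so $JX$ is holomorphic whenever $X$ is. On an lcK manifold Cartan's formula takes the form
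\begin{equation}\label{CartanEqu}
\cL_X\omega=d\iota_X\omega+\lambda(X)\,\omega-\lambda\wedge\iota_X\omega .
\end{equation}

\begin{Prop}\label{critProp}
Let $T$ be a holomorphic Killing field on a proper lcK manifold, with $\lambda(T)=1$. If $\xi$ belongs to $E=\mathrm{span}_\bR\{T,JT\}$, then the manifold is Vaisman.
\end{Prop}

\pf We have $\iota_{J\xi}\omega=-\lambda$ and $\lambda(J\xi)=0$, so $\cL_{J\xi}\omega=0$ by \eqref{CartanEqu}. Since $\lambda(T)=1$, the nonzero fields $T$ and $J\xi$ are independent, and hence form a basis of $E$. Both preserve $\omega$, so all elements of $E$ preserve $\omega$. They are also holomorphic. In particular $\xi$ is Killing, that is, $\nabla\lambda$ is skew-symmetric. As $d\lambda=0$, it is also symmetric, and therefore zero. \qed

\section{Invariant vector fields on homogeneous lcK manifolds}

From now on $G$ is a connected Lie group, $H$ is a closed subgroup and $(\omega,J)$ is a $G$-invariant proper lcK structure on $M=G/H$. Properness forces $\dim M\geq4$, so $\lambda$ is determined by $\omega$. Thus $\lambda$ is invariant and nonzero.

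Let $\ga$ be the Lie algebra of $G$-invariant vector fields on $M$. It is finite-dimensional, since an invariant field is determined by its value at one point. It is stable under $J$ and contains $\xi$. Invariant functions are constant, so $g$ defines a scalar product on $\ga$, and every invariant $1$-form $\alpha$ defines a linear form on $\ga$ with
\begin{equation}\label{dEqu}
d\alpha(X,Y)=-\alpha([X,Y]),\qquad X,Y\in\ga .
\end{equation}
In particular $\lambda([\ga,\ga])=0$.

\begin{Prop}\label{BProp}
If $N_G(H)/H$ is compact, then $\ga$ carries a positive definite scalar product $B$ for which all $\mathrm{ad}_X$, $X\in\ga$, are skew-symmetric.
\end{Prop}

\pf The diffeomorphisms of $M$ which commute with $G$ are the maps $xH\mapsto xnH$ with $n\in N_G(H)$. They form the compact group $N_G(H)/H$, which acts linearly on $\ga$. By averaging we obtain a scalar product $B$ invariant under this group. Any $X\in\ga$ is complete by homogeneity, and its flow commutes with $G$. So the flow preserves $B$, and differentiation gives the claim. \qed

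\begin{Prop}\label{TProp}
If $G$ is reductive, there is a holomorphic Killing field $T\in\ga$ with $\lambda(T)=1$. The $1$-form $\phi:=\iota_T\omega=g(JT,\cdot)$ satisfies
\begin{equation}\label{fundEqu}
\phi([X,Y])=\omega(X,Y)-\lambda(X)\phi(Y)+\lambda(Y)\phi(X),\qquad X,Y\in\ga .
\end{equation}
\end{Prop}

\pf An element $A$ of $\fg=\mathrm{Lie}\,G$ generates a holomorphic Killing field $A^*$. The function $\lambda(A^*)$ is constant, because its differential is $\cL_{A^*}\lambda=0$. The linear form $A\mapsto\lambda(A^*)$ is nonzero by transitivity, and it vanishes on $[\fg,\fg]$ because $d\lambda=0$. Since $\fg=\gz\oplus[\fg,\fg]$, where $\gz$ is the center, some $A\in\gz$ has $\lambda(A^*)=1$. The field $T=A^*$ is invariant, as $A$ is central and $G$ is connected. Now \eqref{CartanEqu} gives $0=d\phi+\omega-\lambda\wedge\phi$, which is \eqref{fundEqu} in view of \eqref{dEqu}. \qed

\section{Homogeneous lcK manifolds of reductive groups}

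\begin{Th}\label{mainThm}
Let $G$ be a connected reductive Lie group and $H$ a closed subgroup such that $N_G(H)/H$ is compact. Then all $G$-invariant proper lcK structures on $G/H$ are Vaisman. In particular, this holds if $N_G(H)$ is compact.
\end{Th}

Fix $T$ and $\phi$ as in Proposition~\ref{TProp}. Let $\xi^\perp\in\ga$ be the component of $\xi$ which is $g$-orthogonal to $T$ and $JT$, and write $|\cdot|$ for the $g$-norm. We deduce the theorem from the following identity.

\begin{Lem}\label{keyLemma}
Let $B$ be a non-degenerate $\mathrm{ad}$-invariant symmetric bilinear form on $\ga$. Define $v\in\ga$ by $B(v,\cdot)=\phi$, and put $w=[JT,v]$. Then
\begin{equation}\label{keyEqu}
B(w,w)+B(v,v)\,|T|^2\,|\xi^\perp|^2=0 .
\end{equation}
\end{Lem}

\noindent{\it Proof of Theorem~\ref{mainThm}:}\ \ By Proposition~\ref{BProp} we can take $B$ positive definite. We have $v\neq0$, since $\phi(JT)=|T|^2>0$. So \eqref{keyEqu} forces $\xi^\perp=0$, and Proposition~\ref{critProp} applies. \qed

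\noindent{\it Proof of Lemma~\ref{keyLemma}:}\ \ Put $c=B(v,v)=\phi(v)$. We apply \eqref{fundEqu} three times.

First, the invariance of $B$ gives $\phi([v,Y])=B([v,v],Y)=0$ for all $Y\in\ga$. By \eqref{fundEqu} this means $g(Jv-\lambda(v)JT+c\,\xi,Y)=0$ for all $Y\in\ga$, that is
\begin{equation}\label{vEqu}
Jv=\lambda(v)JT-c\,\xi .
\end{equation}
Since $JT$ is holomorphic, it follows that
\[ Jw=[JT,Jv]=-c\,[JT,\xi]. \]

Second, $w$ is a bracket with $v$, so $\lambda(w)=\phi(w)=0$. Hence \eqref{fundEqu} gives $\phi([JT,w])=\omega(JT,w)=-\omega(T,Jw)=-\phi(Jw)$. Therefore
\[ B(w,w)=-B(v,[JT,w])=-\phi([JT,w])=\phi(Jw)=-c\,\phi([JT,\xi]). \]

Third, \eqref{fundEqu} and $g(T,\xi)=\lambda(T)=1$ yield
\begin{align*}
\phi([JT,\xi])&=\omega(JT,\xi)-\lambda(JT)\phi(\xi)+\lambda(\xi)\phi(JT)\\
&=-g(T,\xi)^2-g(JT,\xi)^2+|\xi|^2|T|^2\;=\;|T|^2|\xi^\perp|^2,
\end{align*}
the last step because $T$ and $JT$ are orthogonal and of equal length. This proves \eqref{keyEqu}. \qed

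\noindent
{\bf Remark:} A compact homogeneous lcK manifold is homogeneous under the identity component of its group of holomorphic isometries, which is compact. So Theorem~\ref{mainThm} contains the theorem of \cite{HK,GMO}. Note also that reductivity served only to produce $T$. The same proof works for any connected $G$ such that $N_G(H)/H$ is compact and $\lambda$ does not vanish on the center of $\fg$.
\medskip

\noindent
{\bf Example:} Compactness enters only through the sign of $B$. This can be seen on the non-Vaisman structures on $\ga=\mathfrak{gl}(2,\bR)$ described in \cite[Theorem 4.9]{ACHK} and \cite[Section 3]{AHK}, for which $H$ is trivial. Take a basis $(e_0,\dots,e_3)$ with $e_0$ central and
\[ [e_1,e_2]=e_3,\quad [e_3,e_1]=e_2,\quad [e_2,e_3]=-e_1,\qquad Je_0=e_1,\quad Je_3=e_2 . \]
For $|s|<1$ put $\lambda=e^0$, $\phi=e^1+se^2$ and $\omega=\lambda\wedge\phi-d\phi$, in terms of the dual basis. The $e_i$ are then unit vectors, and their only other nonzero products are $g(e_0,e_3)=g(e_1,e_2)=s$. With $T=e_0$ and the indefinite invariant form $B=\mathrm{diag}(1,1,-1,-1)$ we find
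\[ v=e_1-se_2,\qquad w=-se_3,\qquad \xi=\frac{e_0-se_3}{1-s^2},\qquad |\xi^\perp|^2=\frac{s^2}{1-s^2}. \]
The two terms of \eqref{keyEqu} are $-s^2$ and $s^2$, so they cancel without having to vanish. For $s\neq0$ the structure is indeed not Vaisman, as $(\cL_\xi g)(e_1,e_1)=2s^2/(1-s^2)$.

\end{document}
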